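\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\cO{{\mathcal O}}
\def\Hom{{\mathrm{Hom}}}
\def\End{{\mathrm{End}}}
\def\Inn{{\mathrm{Inn}}}

\title{Relative augmentation ideals and the isomorphism problem for finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Roggenkamp and Scott, a normal subgroup of a finite $p$-group is determined by the ideal it defines in the $p$-adic group ring. We prove that this fails over $\ZZ/p^m$, for every prime $p$ and every $m$. In particular, the relative form of the modular isomorphism problem has a negative answer at odd primes. We also find all commutative rings over which the answer is positive.
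\end{abstract}

\section{Introduction}\label{sec:intro}
In \cite{RS87}, Roggenkamp and Scott showed that a finite $p$-group can be recovered from its group ring over the $p$-adic integers. The \emph{modular isomorphism problem} asks for the same conclusion over a field of characteristic $p$. The answer is positive for abelian groups \cite{De56} and for many other classes, which are surveyed in \cite{Ma22}. For $p=2$, Garc\'ia-Lucas, Margolis and del R\'io found a counterexample \cite{GMR22}, and Margolis and Sakurai showed that its two groups are already distinguished over $\ZZ/4$ \cite{MS25}. For odd $p$ the problem is open. Recent progress is due to Tuzzolo \cite{Tu26a}, \cite{Tu26b}.

Let $R$ be a commutative ring and let $N$ be a normal subgroup of $G$. The \emph{relative augmentation ideal} $\Delta_R(G,N)$ is the kernel of $RG\to R[G/N]$. A standard way to attack the modular isomorphism problem is to show that such an ideal is preserved by all isomorphisms, and then to read off information on $N$ from it. For example, $\Delta_{\FF_p}(G,N)$ determines the factors of the Jennings series of $N$ (see \cite{Ma22}). The following problem asks how far this method can go.

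\begin{problem}\label{prob}
Let $N$ and $N'$ be normal subgroups of finite $p$-groups $G$ and $G'$. Suppose that an $R$-algebra isomorphism $RG\to RG'$ carries $\Delta_R(G,N)$ onto $\Delta_R(G',N')$. Are the pairs $(G,N)$ and $(G',N')$ isomorphic? Is at least $N\cong N'$?
\end{problem}

The case $N=G$ is the usual isomorphism problem. We have not found Problem \ref{prob} in print in exactly this form, and we know of no earlier negative answer over a field of odd characteristic $p$. We solve it for all primes and all coefficient rings.

\begin{theorem}\label{mainthm}
For a prime $p$ and a commutative ring $R$, the following are equivalent.
\begin{enumerate}
\item[(1)] $p^mR\neq p^{m+1}R$ for all $m\geq1$.
\item[(2)] In Problem \ref{prob}, the pairs $(G,N)$ and $(G',N')$ are always isomorphic.
\item[(3)] In Problem \ref{prob}, the groups $N$ and $N'$ are always isomorphic.
\item[(4)] In Problem \ref{prob}, the pairs are isomorphic whenever $G$ and $G'$ are abelian.
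\end{enumerate}
\end{theorem}

The implication from (1) to (2) is a consequence of \cite{RS87}. The new content lies in the counterexamples.

\begin{theorem}[Propositions \ref{auto}, \ref{noniso} and \ref{abelian}]\label{examples}
Let $p$ be a prime, $m\geq 1$ and $R=\ZZ/p^m$.
\begin{enumerate}
\item[(a)] There is a finite metabelian $p$-group $G$ with normal subgroups $N_0\not\cong N_1$, both with cyclic quotient of order $p^m$, such that an automorphism of $RG$ carries $\Delta_R(G,N_1)$ onto $\Delta_R(G,N_0)$.
\item[(b)] There is a finite abelian $p$-group $A$ with subgroups $K_0,K_1$ such that an automorphism of $RA$ carries $\Delta_R(A,K_0)$ onto $\Delta_R(A,K_1)$, while no automorphism of $A$ carries $K_0$ onto $K_1$.
\end{enumerate}
\end{theorem}

Over $\FF_p$ the subgroups in (a) are maximal. It follows that, for every $p$, an automorphism of $\FF_pG$ can act on the Frattini quotient of $G$ as no automorphism of $G$ does (Corollary \ref{frattini}). Tuzzolo \cite{Tu26a} compares the two automorphism groups for groups of exponent $p$ and small class, as a possible first step towards a counterexample of odd order.

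Both examples come from one principle. We find multiplicative relations that can be solved by units in the group ring of an abelian $p$-group $L$, but not by elements of $L$. We then adjoin a new group element $[\mu]$ for each of these units $\mu$. The substitution $[\mu]\mapsto\mu[\mu]$ splits a certain extension on the level of algebras, although the extension itself does not split. A count of endomorphisms, which is the finite case of a theorem of Miyata \cite{Mi67}, shows that the two resulting objects are not isomorphic. In (a) the units have coefficients in an unramified extension of $R$, and we return to $R$ by the argument of Lang \cite{La56}.

Theorem \ref{examples} falls short of settling the modular isomorphism problem for odd $p$. Our automorphism matches the ideals of $N_0$ and $N_1$. We do not claim that the subalgebras $\FF_pN_0$ and $\FF_pN_1$ are isomorphic.

Section \ref{sec:pre} contains two preliminary lemmas and the units needed for (a). The examples are built in Section \ref{sec:ex}, where Section \ref{subsec:abelian} can be read independently of the rest. Theorem \ref{mainthm} is deduced in Section \ref{sec:proof}.

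\section{Group rings and their units}\label{sec:pre}
\subsection{Relative augmentation ideals}
Let $G$ be a finite $p$-group. The ideal $\Delta_R(G,N)$ is generated by the elements $n-1$ with $n\in N$. If $R\neq0$, then $N=G\cap(1+\Delta_R(G,N))$. If $R$ is finite and $p^mR=0$, then $\Delta_R(G,G)$ is nilpotent, so the elements of augmentation $1$ form a finite $p$-group. We often use that, in a commutative $\ZZ/p^m$-algebra,
\begin{equation}\label{lift}
x\equiv y \pmod p\quad\Longrightarrow\quad x^{p^{m-1}}=y^{p^{m-1}}.
\end{equation}

Once $p$ is inverted, the ideals carry little information.

\begin{lemma}\label{invertp}
Let $R=\ZZ[1/p]$. Suppose that $N_0,N_1$ are normal subgroups of $G$ with isomorphic abelian quotients. Then an automorphism of $RG$ carries $\Delta_R(G,N_0)$ onto $\Delta_R(G,N_1)$.
\end{lemma}
\begin{proof}
The algebra $R[G/[G,G]]$ is a direct factor of $RG$. It is a product of cyclotomic rings $R[\zeta_n]$, with one factor for each cyclic quotient of $G$ of order $n$. The map $RG\to R[G/N_i]$ is the projection onto the factors that belong to cyclic quotients of $G/N_i$. For each $n$, the number of these factors is the same for $i=0$ and $i=1$. So a permutation of isomorphic factors has the required property.
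\end{proof}

\subsection{Non-split extensions}
The next lemma is the finite case of Miyata's theorem \cite{Mi67}, in a numerical form.

\begin{lemma}\label{miyata}
Let $0\to U\to B\to M\to0$ be a non-split exact sequence of modules of finite cardinality over a ring. Then $|\End(B)|<|\End(U\oplus M)|$.
\end{lemma}
\begin{proof}
Write $h(X,Y)=|\Hom(X,Y)|$. Left exactness of $\Hom$ gives
\begin{align*}
h(B,B)&\leq h(U,B)\,h(M,B),\\
h(U,B)&\leq h(U,U)\,h(U,M),\\
h(M,B)&< h(M,U)\,h(M,M).
\end{align*}
The last inequality is strict because the identity of $M$ does not lift to $B$.
\end{proof}

\subsection{Resolvents}\label{subsec:res}
Let $d$ be a power of $p$. Let $\cO$ be the reduction modulo $p^m$ of the ring of integers of the unramified extension of $\QQ_p$ of degree $d$. Its Frobenius automorphism $F$ has order $d$ and fixed ring $\ZZ/p^m$, and $F(x)\equiv x^p\pmod p$. We let $F$ act on group rings over $\cO$ through the coefficients.

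The trace $\cO\to\ZZ/p^m$ is surjective, so we may fix $b\in\cO$ of trace $1$. For a group element $g$ with $g^d=1$, form the Lagrange resolvent
\[
f(g):=\sum_{i=0}^{d-1}F^i(b)\,g^{-i}\in\cO\langle g\rangle .
\]
It has augmentation $1$, and is therefore a unit. It is compatible with group homomorphisms.

\begin{lemma}\label{resolvent}
We have $F(f(g))=g\,f(g)$, and for $n\geq0$,
\[
f(g)^{p^n}\equiv g^{np^n}f(g^{p^n})\pmod p .
\]
\end{lemma}
\begin{proof}
The first identity follows by shifting the index of summation. Modulo $p$ we then have
\[
f(g)^p\equiv\sum_iF^{i+1}(b)\,g^{-pi}=F(f(g^p))=g^pf(g^p).
\]
Induction on $n$ gives the second identity.
\end{proof}

\section{Construction of the examples}\label{sec:ex}
Throughout this section $R=\ZZ/p^m$.

\subsection{A module of units}\label{subsec:module}
Put $a=m+1$ and $d=p^{2a}$, and take $\cO$, $F$ and $f$ as in Section \ref{subsec:res}. Let $\ZZ^4$ have basis $\gamma_1,\gamma_2,\gamma_3,t$. For $l=\alpha_1\gamma_1+\alpha_2\gamma_2+\alpha_3\gamma_3+\delta t$, set
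\[
\deg l:=\alpha_1+p\alpha_2+p^2\alpha_3 .
\]
Define
\[
\Lambda:=\{\,l\in p^a\ZZ^4 : \deg l\in p^{2a}\ZZ\,\},\qquad L:=\ZZ^4/\Lambda .
\]
The group $L$ is killed by $d$. In $L$ the element $t$ has order $p^a$, and
\begin{equation}\label{chain}
p^a\gamma_{i+1}=p^{a+1}\gamma_i\qquad(i=1,2).
\end{equation}
The three maps $\sigma_i(l):=l+\alpha_it$ commute and preserve $\Lambda$. They generate a finite abelian $p$-group $S$ of automorphisms of $L$. The homomorphism
\[
\lambda:L\to\ZZ/p^m,\qquad \lambda(l):=\alpha_1+\alpha_2+\alpha_3,
\]
is surjective and $S$-invariant.

Inside group rings we write $L$ multiplicatively. Let $C=\langle c\rangle$ be cyclic of order $p^m$, and let $\lambda_*:\cO L\to\cO C$ be induced by $l\mapsto c^{\lambda(l)}$.

\begin{definition}\label{defM}
In $\cO L$ put
\[
u_i:=\gamma_i^{\,i}f(\gamma_i)\quad(i=1,2,3),\qquad
\rho_i:=(u_{i+1}u_i^{-1})^{p^{m-1}}\quad(i=1,2).
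\]
Let $M$ be the group of units generated by the $S$-conjugates of $\rho_1$ and $\rho_2$.
\end{definition}

Thus $M$ is a finite abelian $p$-group with an action of $S$.

\begin{lemma}\label{relations}
The module $M$ has the following properties.
\begin{enumerate}
\item[(1)] $\sigma_3$ fixes $\rho_1$, $\sigma_1$ fixes $\rho_2$, and $\sigma_2$ fixes $\rho_1\rho_2$.
\item[(2)] $\rho_2^{\,p^a}=\rho_1^{\,p^{a+1}}$.
\item[(3)] There is an $S$-invariant homomorphism $\kappa:M\to\ZZ/p^m$ with $\lambda_*(\mu)=c^{\kappa(\mu)}$ for all $\mu\in M$. It satisfies $\kappa(\rho_1)=\kappa(\rho_2)=p^{m-1}$.
\item[(4)] The formula $\eta(\mu):=F(\mu)\mu^{-1}$ defines an $S$-homomorphism $\eta:M\to\ker\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
The automorphism $\sigma_i$ fixes $u_j$ for $j\neq i$. This gives (1).

By Lemma \ref{resolvent} and \eqref{chain}, for $i=1,2$ we have modulo $p$
\[
u_i^{p^{a+1}}\equiv\gamma_i^{(i+a+1)p^{a+1}}f\bigl(\gamma_i^{p^{a+1}}\bigr)
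=\gamma_{i+1}^{(i+1+a)p^a}f\bigl(\gamma_{i+1}^{p^a}\bigr)\equiv u_{i+1}^{p^a}.
\]
Hence $(u_2u_1^{-1})^{p^{a+1}}\equiv(u_3u_2^{-1})^{p^a}$, and (2) follows from \eqref{lift}.

Since $\lambda_*(u_i)=c^if(c)$, we get $\lambda_*(\rho_i)=c^{p^{m-1}}$. The map $\lambda_*$ is multiplicative and $S$-invariant, so (3) holds.

Finally, $F$ commutes with $S$, and Lemma \ref{resolvent} gives
\[
\eta(\rho_i)=(\gamma_{i+1}\gamma_i^{-1})^{p^{m-1}}\in\ker\lambda .
\]
This proves (4).
\end{proof}

No two elements of $L$ satisfy (1) and (2) and have the same images in $\cO C$ as $\rho_1$ and $\rho_2$. This is the content of the next lemma.

\begin{lemma}\label{nohom}
Every $S$-homomorphism $\nu:M\to L$ satisfies
\[
\lambda(\nu(\rho_1))=p\,\lambda(\nu(\rho_2)).
\]
In particular, there is none with $\lambda\circ\nu=-\kappa$.
\end{lemma}
\begin{proof}
Lift $\nu(\rho_1)$ and $\nu(\rho_2)$ to $l,l'\in\ZZ^4$. Let $\alpha_i$ and $\beta_i$ be the coefficients of $\gamma_i$ in $l$ and $l'$. As $t$ has order $p^a$, Lemma \ref{relations}(1) gives
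\[
\alpha_3\equiv\beta_1\equiv\alpha_2+\beta_2\equiv0\pmod{p^a}.
\]
By Lemma \ref{relations}(2), $p^a(l'-pl)$ lies in $\Lambda$. Therefore, modulo $p^a$,
\begin{align*}
0\equiv\deg(l'-pl)&=\beta_1+p\beta_2+p^2\beta_3-p\alpha_1-p^2\alpha_2-p^3\alpha_3\\
&\equiv p^2(\beta_1+\beta_2+\beta_3)-p(\alpha_1+\alpha_2+\alpha_3).
\end{align*}
Dividing by $p$ gives the first claim, because $a-1=m$. If $\lambda\circ\nu=-\kappa$, that claim would say $p^{m-1}=0$ in $\ZZ/p^m$.
\end{proof}

\subsection{The metabelian example}\label{subsec:metab}
Let $Q:=S\times\langle w\rangle$, where $w$ has order $d$. We add three auxiliary groups $W$, $Y$ and $X$, whose only purpose is to make certain subgroups recognizable by their class sizes.

Choose $r$ with $p^r>|Q|$, and let $W$ be the free $\FF_pS$-module of rank $r$. Put $n:=|L|\,|M|\,|W|\,|Q|$, and choose $s$ with $p^s>n$. Let $Y\cong(\ZZ/d)^s$ have basis $y_1,\dots,y_s$. Let $X$ be the group of units of $\cO Y$ generated by $f(y_1),\dots,f(y_s)$. The group $S$ acts trivially on $Y$ and $X$. Set
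\[
L^+:=L\times Y,\qquad M^+:=M\times X\subset(\cO L^+)^\times .
\]
Extend $\lambda$ by zero on $Y$, and $\kappa$ by zero on $X$. We have $f(1)=1$ and $\eta(f(y_j))=y_j$. So Lemma \ref{relations}(3) and (4) remain true for $L^+$ and $M^+$.

We write $[\mu]$ for $\mu\in M^+$ when it is regarded as an abstract group element rather than as a unit. Consider the $S$-module
\[
B:=L^+\times[M^+]\times W .
\]
Let $w$ fix $L^+$ and $W$ pointwise, and send $[\mu]$ to $\eta(\mu)[\mu]$. This commutes with $S$, and its $d$-th power is trivial. So we can form the metabelian $p$-group
\[
G:=B\rtimes Q .
\]
For $\epsilon\in\{0,1\}$, define $\chi_\epsilon:G\to\ZZ/p^m$ by
\[
\chi_\epsilon|_{L^+}=\lambda,\qquad\chi_\epsilon([\mu])=\epsilon\,\kappa(\mu),\qquad\chi_\epsilon(W)=\chi_\epsilon(Q)=0 .
\]
These are surjective homomorphisms, since $\lambda$ and $\kappa$ are $S$-invariant and $\lambda\circ\eta=0$. Put
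\[
N_\epsilon:=\ker\chi_\epsilon=B_\epsilon\rtimes Q,\qquad B_\epsilon:=B\cap N_\epsilon .
\]
Let $\pi_\epsilon:\cO G\to\cO C$ be induced by $g\mapsto c^{\chi_\epsilon(g)}$.

\begin{prop}\label{auto}
There is an automorphism $\psi$ of $RG$ with $\pi_0\circ\psi=\pi_1$ on $RG$. In particular, $\psi$ carries $\Delta_R(G,N_1)$ onto $\Delta_R(G,N_0)$.
\end{prop}
\begin{proof}
Let $\phi$ be the automorphism of the commutative $\cO$-algebra $\cO B$ which fixes $L^+$ and $W$ and satisfies
\[
\phi([\mu])=\mu\,[\mu]\qquad(\mu\in M^+).
\]
Its inverse sends $[\mu]$ to $\mu^{-1}[\mu]$. It commutes with $S$. It also commutes with $w$, because both composites send $[\mu]$ to $\eta(\mu)\mu[\mu]$. Hence $\phi$ extends to an automorphism of $\cO G$ that fixes $Q$. Lemma \ref{relations}(3) gives $\pi_0\circ\phi=\pi_1$.

It remains to descend to $R$. Write $\Inn(v)$ for the map $x\mapsto vxv^{-1}$. We claim that
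\[
F\circ\phi\circ F^{-1}=\Inn(w)\circ\phi .
\]
Both sides are $\cO$-algebra homomorphisms. Both fix $L^+$, $W$ and $Q$, and both send $[\mu]$ to $\eta(\mu)\mu[\mu]$. This proves the claim.

Now put $\psi:=\Inn(f(w)^{-1})\circ\phi$. By Lemma \ref{resolvent},
\[
F\circ\psi\circ F^{-1}=\Inn(f(w)^{-1}w^{-1})\circ\Inn(w)\circ\phi=\psi .
\]
So $\psi$ restricts to an automorphism of the fixed ring $RG$ of $F$. As $\cO C$ is commutative, $\pi_0\circ\psi=\pi_0\circ\phi=\pi_1$.
\end{proof}

\begin{prop}\label{noniso}
The groups $N_0$ and $N_1$ are not isomorphic.
\end{prop}
\begin{proof}
Note that $N_\epsilon$ contains $W$, $Y$ and $[X]$. We estimate the size of the conjugacy class of an element $g$ of $N_\epsilon$.
\begin{itemize}
\item If $g\in B_\epsilon$, then $B_\epsilon$ centralizes $g$. The class has at most $|Q|$ elements.
\item If $g\in B_\epsilon S\setminus B_\epsilon$, then $g$ acts non-trivially on each of the $r$ summands $\FF_pS$ of $W$, and it centralizes $Y\times[X]$. The class has at least $p^r$ and at most $n$ elements.
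\item If $g\notin B_\epsilon S$, then $g$ acts on $Y\times[X]$ as some $w^i\neq1$. Its commutators with $[X]$ form the group $\langle y_1^i,\dots,y_s^i\rangle$. The class has at least $p^s$ elements.
\end{itemize}
So $B_\epsilon$ is the union of the classes of size at most $|Q|$, and $B_\epsilon S$ is the union of the classes of size at most $n$.

An isomorphism $N_0\to N_1$ would therefore restrict to an isomorphism $B_0\to B_1$ which is semilinear with respect to an automorphism of $S$. It would follow that
\begin{equation}\label{ends}
|\End_S(B_0)|=|\End_S(B_1)|.
\end{equation}
Let $U:=\ker(\lambda|_{L^+})\times W$. Since $\lambda$ is surjective, projection to $[M^+]$ gives exact sequences of $S$-modules
\[
0\to U\to B_\epsilon\to M^+\to0 .
\]
For $\epsilon=0$ the sequence splits. For $\epsilon=1$, restrict a splitting to $M$ and project it to $L$. This gives an $S$-homomorphism $\nu:M\to L$ with $\lambda\circ\nu+\kappa=0$, against Lemma \ref{nohom}. So the sequence does not split for $\epsilon=1$, and Lemma \ref{miyata} contradicts \eqref{ends}.
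\end{proof}

Recall that $G/\Phi(G)\cong I/I^2$, where $\Phi(G)$ is the Frattini subgroup and $I$ is the radical of $\FF_pG$.

\begin{corollary}\label{frattini}
For every prime $p$, there are a finite $p$-group $G$ and an automorphism of $\FF_pG$ whose action on $G/\Phi(G)$ is not induced by any automorphism of $G$.
\end{corollary}
\begin{proof}
Take $m=1$. The map $\bar\psi$ induced by $\psi$ on $G/\Phi(G)$ satisfies $\chi_0\circ\bar\psi=\chi_1$. An automorphism of $G$ inducing $\bar\psi$ would carry $N_1$ onto $N_0$.
\end{proof}

\subsection{The abelian example}\label{subsec:abelian}
In this subsection $L$ denotes an arbitrary finite abelian $p$-group, written multiplicatively. For $K\leq L$, put
\[
V(L,K):=1+\Delta_R(L,K),\qquad V(L):=V(L,L).
\]
Then $V(L)$ is a finite abelian $p$-group containing $L$, and $V(L,K)$ is the kernel of $V(L)\to V(L/K)$. A surjection $\pi:\tilde L\to L$ maps $V(\tilde L,\tilde K)$ onto $V(L,\pi(\tilde K))$ for every $\tilde K\leq\tilde L$.

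\begin{definition}
A \emph{retraction} for $L$ is a homomorphism $\tau:V(L)\to L$ which is the identity on $L$. It \emph{respects} $K$ if $\tau(V(L,K))\subset K$.
\end{definition}

Over $\FF_p$, retractions always exist \cite{Sa84}. We show that they cannot always be made to respect a given subgroup. We begin with three subgroups.

\begin{lemma}\label{three}
Let $L=\langle g\rangle\times\langle h\rangle$, with $g$ and $h$ of order $p^{m+1}$. No retraction for $L$ respects all of $\langle g\rangle$, $\langle h\rangle$ and $\langle gh^{-1}\rangle$.
\end{lemma}
\begin{proof}
Suppose that $\tau$ does, and put
\[
u:=\bigl(1+(g-1)(h-1)^{p-1}\bigr)^{p^{m-1}}.
\]
This unit lies in $V(L,\langle g\rangle)$ and in $V(L,\langle h\rangle)$, so $\tau(u)=1$. We have $1+(g-1)^p\equiv g^p\pmod p$. By \eqref{lift}, $u$ and $g^{p^m}$ therefore have the same image in $R[L/\langle gh^{-1}\rangle]$. Hence $g^{p^m}=\tau(g^{p^m}u^{-1})$ lies in $\langle gh^{-1}\rangle$, which is false.
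\end{proof}

A chain of subgroups can be encoded in the orders of elements of a larger group.

\begin{lemma}\label{cover}
Let $K_1\leq\dots\leq K_k$ be subgroups of $L$. There is a surjection $\pi:\tilde L\to L$ of finite abelian $p$-groups with the following property. Every retraction $\tilde\tau$ for $\tilde L$ that respects $\ker\pi$ induces a retraction $\tau$ for $L$ that respects $K_1,\dots,K_k$. If $\tilde\tau$ also respects $\pi^{-1}(K)$ for some $K\leq L$, then $\tau$ respects $K$.
\end{lemma}
\begin{proof}
Let $p^e$ be the exponent of $L$. Put $K_{k+1}:=L$ and $a_i:=i(e+m)$. For $1\leq i\leq k+1$, choose a finite free $\ZZ/p^{a_i}$-module $E_i$ mapping onto $K_i$. Let $\pi$ be the resulting map from $\tilde L:=\prod_iE_i$ onto $L$.

Denote by $\Omega_j$ the subgroup of $\tilde L$ killed by $p^j$. For $i'>i$, every element of $E_{i'}\cap\Omega_{a_i+m-1}$ is a $p^e$-th power, and so lies in $\ker\pi$. Therefore
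\[
\pi(\Omega_{a_i})=\pi(\Omega_{a_i+m-1})=K_i .
\]
Since $V(L)=V(\tilde L)/V(\tilde L,\ker\pi)$, the map $\tilde\tau$ induces a retraction $\tau$ for $L$.

Any $u\in V(L,K_i)$ lifts to some $\tilde u\in V(\tilde L,\Omega_{a_i})$. Then $\tilde u^{p^{a_i}}\equiv1\pmod p$, and so $\tilde u^{p^{a_i+m-1}}=1$ by \eqref{lift}. It follows that $\tilde\tau(\tilde u)\in\Omega_{a_i+m-1}$, whence $\tau(u)\in K_i$. The last assertion holds because $V(\tilde L,\pi^{-1}(K))$ maps onto $V(L,K)$.
\end{proof}

\begin{corollary}\label{one}
There are a finite abelian $p$-group $L$ and a subgroup $J$ which is respected by no retraction for $L$.
\end{corollary}
\begin{proof}
We apply Lemma \ref{cover} three times. Start from the group of Lemma \ref{three} and the chain with the single term $\langle gh^{-1}\rangle$. This gives a group $L_1$ and a kernel $J_1$. Let $H,H'\leq L_1$ be the preimages of $\langle g\rangle$ and $\langle h\rangle$. No retraction for $L_1$ respects all of $J_1$, $H$ and $H'$.

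Next use the chain $J_1\leq H$ in $L_1$. This gives a group $L_2$ and a kernel $J_2$. Let $H''\leq L_2$ be the preimage of $H'$. No retraction for $L_2$ respects both $J_2$ and $H''$.

Finally use the chain $J_2\leq H''$ in $L_2$. The resulting group $L$ and kernel $J$ are as required.
\end{proof}

\begin{prop}\label{abelian}
Part (b) of Theorem \ref{examples} holds.
\end{prop}
\begin{proof}
For any finite abelian $p$-group $L$, define an $R$-algebra homomorphism
\[
\theta_L:R[V(L)]\to RL\otimes_RR[V(L)/L],\qquad[v]\mapsto v\otimes[vL].
\]
Its image contains $l\otimes1$ for all $l\in L$, hence $RL\otimes1$, and hence every $1\otimes[vL]$. The two algebras have the same finite cardinality, so $\theta_L$ is an isomorphism. It is natural in $L$.

Take $L$ and $J$ as in Corollary \ref{one}, and set
\[
(A,K_0):=\bigl(V(L),\,V(L,J)\bigr),\qquad(A_1,K_1):=\bigl(L\times A/L,\ J\times K_0L/L\bigr).
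\]
With $\bar L=L/J$, we have $A/K_0=V(\bar L)$ and $A_1/K_1=\bar L\times V(\bar L)/\bar L$. The map $\theta_{\bar L}$ is also an isomorphism. By naturality, $\theta_L$ therefore carries $\Delta_R(A,K_0)$ onto $\Delta_R(A_1,K_1)$.

An abelian group together with a subgroup is a module over the ring of upper-triangular $2\times2$ integer matrices. Since $L\cap K_0=J$, we have an exact sequence of such modules
\[
0\to(L,J)\to(A,K_0)\to(A/L,K_0L/L)\to0 .
\]
A splitting would give a retraction for $L$ that respects $J$, so there is none. The direct sum of the outer terms is $(A_1,K_1)$. By Lemma \ref{miyata}, the pairs $(A,K_0)$ and $(A_1,K_1)$ are not isomorphic.

Finite abelian $p$-groups with isomorphic group algebras over $\FF_p$ are isomorphic \cite{De56}. So we may identify $A_1$ with $A$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
The positive direction rests on the following result of Roggenkamp and Scott.

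\begin{theorem}[\cite{RS87}; see also \cite{We88}, \cite{Ro92}]\label{RS}
Let $D$ be the ring of integers of a finite extension of $\QQ_p$, and let $G$ be a finite $p$-group. Every group of units of augmentation $1$ in $DG$ which is a $D$-basis of $DG$ is conjugate to $G$ by a unit of $DG$.
\end{theorem}

\begin{lemma}\label{specialize}
Let $R$ be a finitely generated commutative ring with $p^mR\neq p^{m+1}R$ for all $m\geq1$. Then there is a ring homomorphism from $R$ to the ring of integers of a finite extension of $\QQ_p$.
\end{lemma}
\begin{proof}
Let $T$ be the ideal of elements killed by a power of $p$. As $R$ is noetherian, $p^mT=0$ for some $m\geq1$. If $p$ were invertible in $R/T$, we would get $p^m\in p^{m+1}R$. So $p$ lies in a maximal ideal of $R/T$.

The completion of $R/T$ at this ideal has a finite residue field, and $p$ is a non-zero-divisor in it. Extend $p$ to a system of parameters, and divide by the other parameters. The quotient has dimension one and is finite over $\ZZ_p$. Now divide by a minimal prime not containing $p$, and take the normalization.
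\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{mainthm}]
Assume (1), and let $\theta:RG\to RG'$ be as in Problem \ref{prob}. Let $R_0\subset R$ be the subring generated by the matrix entries of $\theta$ and $\theta^{-1}$. It satisfies (1) as well. By Lemma \ref{specialize}, it maps to a ring $D$ as in Theorem \ref{RS}.

The condition on the ideals says that $\theta(N)$ maps to $1$ in $R[G'/N']$, and that $\theta^{-1}(N')$ maps to $1$ in $R[G/N]$. These identities hold over $R_0$, and hence over $D$. So we may assume that $R=D$.

Let $\xi(g)$ be the augmentation of $\theta(g)$. This is a character of $G$ which is trivial on $N$. Replacing $\theta(g)$ by $\xi(g)^{-1}\theta(g)$, we may assume that $\theta$ preserves augmentations. Inner automorphisms preserve all two-sided ideals. So by Theorem \ref{RS}, we may further assume that $\theta(G)=G'$. Then
\[
\theta(N)=\theta\bigl(G\cap(1+\Delta_D(G,N))\bigr)=G'\cap(1+\Delta_D(G',N'))=N'.
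\]
This proves (2). Clearly (2) implies (3) and (4).

Now suppose that (1) fails, say $p^m=p^{m+1}x$ with $m\geq1$ and $x\in R$. Then $(px)^m$ is an idempotent. It splits $R$ as $R'\times R''$, where $p$ is invertible in $R'$ and $p^mR''=0$. Take either of the examples in Theorem \ref{examples}. The two ideals correspond under an automorphism over $\ZZ/p^m$, and hence over $R''$. The two quotient groups are abelian and isomorphic; in (b) this follows from \cite{De56}. By Lemma \ref{invertp}, the ideals also correspond under an automorphism over $R'$. So they correspond over $R$. Example (a) shows that (3) fails, and example (b) shows that (4) fails.
\end{proof}

\begin{remark}
The subalgebra $RN_\epsilon$ is the part of degree zero for the grading of $RG$ defined by $\chi_\epsilon$. Proposition \ref{auto} shows only that $\psi$ matches the two quotient maps, not that it matches the two gradings. An example with $p$ odd in which the gradings also correspond would give a negative answer to the modular isomorphism problem itself. We do not know one.
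\end{remark}

\end{document}
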